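\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Zeros of the Euler polynomials]{A short proof for the zero attractor\\ of the Euler polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goh and Boyer showed that the zeros of the scaled Euler polynomials $E_n(nx)$ gather on a real interval and on arcs of two Szeg\H{o} curves, and they found the limiting density. We prove these results without the saddle point method and without asymptotics for the partial sums of $e^z$. The triangle inequality gives an upper bound for the polynomials, and the equation $E_n(x)+E_n(x+1)=2x^n$ turns it into a lower bound.
\end{abstract}

\maketitle

\section{Introduction}

In 1924 Szeg\H{o} \cite{szego} proved that the zeros of the $n$-th partial sum of the exponential series, once divided by $n$, gather on the loop
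\[
S=\{z: |ze^{1-z}|=1,\ |z|\le 1\},
\]
and that their images under $\zeta=ze^{1-z}$ become equidistributed on the unit circle. Pieces of this loop reappear for other families of polynomials. One such family consists of the Euler polynomials, given by
\begin{equation}\label{gen}
\frac{2e^{\xi x}}{e^{\xi}+1}=\sum_{n\ge 0}E_n(x)\frac{\xi^n}{n!}.
\end{equation}

The limiting position and density of the zeros of $E_n(nx)$ were found by Goh and Boyer \cite{gb}. They split the polynomial into a contour integral and several partial sums of $e^z$, treat these region by region with the saddle point method, and count zeros with the argument principle and Jensen's inequality. They later simplified the method and extended it to Appell polynomials \cite{bg}. Barbero, Salas and Villase\~nor \cite{bsv} reach the limit set more quickly, from a saddle point integral, a sum of residues and a theorem of Sokal. For the Bernoulli polynomials, Mangual \cite{mangual} outlines an argument that telescopes their difference equation and uses Dieudonn\'e's asymptotics for the partial sums.

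All of these arguments pass through an asymptotic formula for the polynomials outside the limit curve. We show that a crude upper bound is enough there. Two earlier ideas are adapted for the purpose. The termwise comparison of Section~2 is a scaled form of Dilcher's comparison with sections of the sine and cosine series \cite{dilcher}. Section~3 is modeled on Buckholtz's treatment of the exponential series \cite{buck} (see also \cite[\S1.2]{kkl}), where an upper bound and Cauchy's inequality are fed into a differential equation. Here a difference equation takes the place of the differential equation. The density is then read off from a Laplacian, in the manner usual in potential theory. No result of the papers just cited is assumed.

Following \cite{gb}, we call a compact set $A$ the \emph{zero attractor} of a sequence of polynomials $p_n$ when:

\smallskip
a) each neighborhood of $A$ contains every zero of $p_n$ for all large $n$;

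b) each disc centered on $A$ contains some zero of $p_n$ for all large $n$.
\smallskip

\noindent
Condition b) is a little stronger than the one in \cite{gb}. Together, a) and b) say that the zero sets tend to $A$ in the Hausdorff metric. Our aim is to prove that the zero attractor of $E_n(nx)$ is
\begin{equation}\label{K}
K=\Big[-\frac1{\pi e},\frac1{\pi e}\Big]\cup
\Big\{x: |x|\le\frac1\pi,\ \pi e|x|=e^{\pi|\Im x|}\Big\}
\end{equation}
(Theorem~\ref{attractor}), and to find the density of the zeros along its arcs and along its interval (Theorems~\ref{arcs} and~\ref{segment}). Zeros are counted with multiplicity throughout.

\section{A Termwise Estimate for the Euler Polynomial}

We use $z=\pi i x$ as a second coordinate on the $x$-plane, so that sets and measures keep the same names in both variables. For $n\ge1$ put
\[
P_n(z)=\frac{(\pi i)^{n+1}}{2\,n!}\,E_n(nx),
\qquad
T_n(z)=e^{nz}-(-1)^ne^{-nz},
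\]
and fix a number $\rho$ with $1/3<\rho<1/e$.

\begin{proposition}\label{termwise}
There is a constant $M\ge2$ such that, for all $n\ge1$,

\noindent
(a) $|P_n(z)|\le 2M|ez|^n$ when $|z|\ge1$;

\noindent
(b) $|P_n(z)-T_n(z)|\le M\big(e\max(|z|,\rho)\big)^n$ when $|z|\le1$.
\end{proposition}

\begin{proof}
Let $G(t)=\pi i/(e^{\pi i t}+1)=\sum_{k\ge0} g_kt^k$. Setting $\xi=\pi it$ in \eqref{gen} gives
\begin{equation}\label{expand}
P_n(z)=\sum_{j=0}^n g_{n-j}\frac{(nz)^j}{j!}.
\end{equation}
The poles of $G$ are the odd integers, and each is simple with residue $-1$. Hence $G(t)-\frac1{1-t}+\frac1{1+t}$ is analytic for $|t|<3$. Cauchy's inequality on the circle $|t|=1/\rho$ provides $M\ge2$ with
\[
g_k=1-(-1)^k+h_k,\qquad |h_k|\le M\rho^k .
\]
In particular $|g_k|\le 2M$, and (a) follows from \eqref{expand} and $\sum_j n^j/j!=e^n$.

For (b), subtract the Taylor series of $T_n$ from \eqref{expand}:
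\[
P_n(z)-T_n(z)=\sum_{j\le n}h_{n-j}z^j\,\frac{n^j}{j!}
-\sum_{j>n}\big(1-(-1)^{n-j}\big)z^j\,\frac{n^j}{j!}.
\]
Let $r=\max(|z|,\rho)\le1$. In both sums the factor in front of $n^j/j!$ has modulus at most $Mr^n$. The total is therefore at most $Mr^ne^n$.
\end{proof}

\section{A Lower Bound from the Difference Equation}

In the unit disc, the size of $T_n$ competes with $|ez|^n$. The exponentials win on the open set
\[
L=\{z: |z|<1,\ e|z|<e^{|\Re z|}\},
\]
which contains the disc $|z|<1/e$. We now bound $P_n$ from both sides in the complement of $L$.

\begin{proposition}\label{outside}
Let $f_n(z)=P_n(z)/(ez)^n$. There are constants $c,C>0$ such that, for all $n\ge1$,

\noindent
(a) $|f_n(z)|\le 2M$ when $z\notin L$;

\noindent
(b) $|f_n(z)|\ge c/\sqrt n$ when $\dist(z,L)\ge C/\sqrt n$.
\end{proposition}

\begin{proof}
For $|z|\ge1$, part (a) is Proposition~\ref{termwise}(a). If $|z|<1$ and $z\notin L$, then $|z|>\rho$ and $|T_n(z)|\le 2e^{n|\Re z|}\le2|ez|^n$. So Proposition~\ref{termwise}(b) gives $|f_n(z)|\le M+2\le 2M$.

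We turn to (b). By \eqref{gen}, $E_n(x)+E_n(x+1)=2x^n$. With $z'=z+\pi i/n$, this reads $P_n(z)+P_n(z')=\pi i(nz)^n/n!$. Divide by $(ez)^n$ and put $q=(z'/z)^n$ to obtain
\begin{equation}\label{key}
(1+q)f_n(z)=\pi i\,\frac{n^n}{e^n\,n!}-q\big(f_n(z')-f_n(z)\big).
\end{equation}
Since $n!\le e\sqrt n\,(n/e)^n$, the first term on the right has modulus at least $\pi/(e\sqrt n)$. Since $|z|\ge1/e$, we have $|q|\le e^{\pi/|z|}\le Q$, where $Q=e^{\pi e}$.

Take $C=8eMQ$. As $C>2\pi$, every point of the segment $[z,z']$ is at distance at least $C/(2\sqrt n)$ from $L$. By (a) and Cauchy's inequality, $|f_n'|\le 4M\sqrt n/C$ on that segment. The last term of \eqref{key} thus has modulus at most
\[
Q\cdot\frac\pi n\cdot\frac{4M\sqrt n}{C}=\frac{\pi}{2e\sqrt n}.
\]
Hence $(1+Q)|f_n(z)|\ge \pi/(2e\sqrt n)$, which proves (b).
\end{proof}

\section{The Zero Attractor}

In terms of $z=u+iv$, the set $L$ is given by
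\[
|u|<1,\qquad |v|<w(u):=\sqrt{e^{2|u|-2}-u^2}.
\]
The function $w$ is positive on $(-1,1)$, with $w(0)=1/e$ and $w(\pm1)=0$. So $\partial L$ consists of the two graphs $v=\pm w(u)$. It is made up of four arcs, joining $\pm1$ to $\pm i/e$. The two arcs on the right lie on the Szeg\H{o} curve $S$, and the two on the left lie on $-S$. The set \eqref{K} is
\[
K=\partial L\cup I,
\]
where $I$ is the segment $[-i/e,i/e]$ in which $\overline L$ meets the imaginary $z$-axis.

\begin{theorem}\label{attractor}
The zero attractor of $E_n(nx)$ is $K$.
\end{theorem}

Condition a) is contained in the following lemma. Condition b) will come from the density in Section~5. Define a continuous function on the plane by
\[
U(z)=\begin{cases}|\Re z|,& z\in L,\\ \log|ez|,& z\notin L.\end{cases}
\]

\begin{lemma}\label{root}
For each $\delta>0$, we have $\frac1n\log|P_n|\to U$ uniformly on the set where $\dist(z,K)\ge\delta$. In particular, $P_n$ has no zeros in this set when $n$ is large.
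\end{lemma}

\begin{proof}
The points of this set outside $L$ satisfy $\dist(z,L)\ge\delta$, so Proposition~\ref{outside} applies to them as soon as $C/\sqrt n\le\delta$.

The remaining points form a compact subset of $L$ that misses the imaginary axis. There Proposition~\ref{termwise}(b) gives
\begin{equation}\label{inside}
\Big|\,|P_n(z)|e^{-n|\Re z|}-1\Big|
\le e^{-2n|\Re z|}+M\left(\frac{e\max(|z|,\rho)}{e^{|\Re z|}}\right)^{n}.
\end{equation}
The fraction is less than $1$, by the definition of $L$ and because $e\rho<1$. By compactness, the right side tends to $0$ uniformly.
\end{proof}

Although we shall not need it, the same estimates place every zero within $O(n^{-1/2})$ of $K$, in analogy with Buckholtz's result for the exponential series. Outside $L$ this is Proposition~\ref{outside}(b). Let $z\in L$ be at distance $d>0$ from $K$. The horizontal segment from $z$ to the imaginary axis meets $K$, so $|\Re z|\ge d$. The function $|\Re z|-\log|ez|$ vanishes on $\partial L$, and its derivative in $r=|z|$ is at most $1-1/r\le r-1$. Integrating along the ray from $z$ out to $\partial L$ shows that its value at $z$ is at least $d^2/2$. The right side of \eqref{inside} is then at most $e^{-2nd}+M\max\big(e^{-nd^2/2},(e\rho)^n\big)$, which is less than $1$ once $n$ and $nd^2$ are large.

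\section{Computation of the Density of Zeros}

Since $E_n$ has real coefficients, it is enough to describe the arcs in the lower half of the $x$-plane, that is, in $\Re z\ge0$. Put
\[
\zeta=ze^{1-z},\qquad \theta=\arg\zeta,\qquad \theta_0=\frac\pi2-\frac1e .
\]
Along the open arc of $\partial L$ from $1$ to $i/e$ we have $\log z+1-z=i\theta$. This arc is smooth, and the derivative $1/z-1$ does not vanish on it. So $\theta$ is strictly monotone there, and it runs from $0$ to $\theta_0$. By symmetry, $\zeta$ maps the right half of $\partial L$ one-to-one onto the arc $|\theta|\le\theta_0$ of the unit circle.

\begin{theorem}\label{arcs}
Let $-\theta_0\le\alpha<\beta\le\theta_0$. The number of zeros of $E_n(nx)$ with $\Im x<0$ and $\alpha\le\arg\zeta\le\beta$ is
\[
\frac{\beta-\alpha}{2\pi}\,n+o(n).
\]
Thus the zeros along the arcs are uniformly distributed in the $\zeta$-plane, and each of the four arcs attracts the fraction $\frac14-\frac1{2\pi e}$ of all the zeros.
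\end{theorem}

\begin{theorem}\label{segment}
Let $-\frac1{\pi e}\le a<b\le\frac1{\pi e}$. The number of real zeros of $E_n(nx)$ in $[a,b]$ is $(b-a)n+o(n)$. Thus the real zeros are uniformly distributed in $[-\frac1{\pi e},\frac1{\pi e}]$, and the fraction of all zeros lying in this interval tends to $\frac2{\pi e}$.
\end{theorem}

We deduce all three theorems from one statement about measures. Let $\nu_n$ give mass $1/n$ to each zero of $P_n$. Let $\mu$ be the measure on $K$ that equals $dx=|dz|/\pi$ on $I$, equals $|d\theta|/2\pi$ on the right half of $\partial L$, and is invariant under $z\mapsto-z$. It has no atoms, its support is $K$, and its total mass is
\[
\frac2{\pi e}+4\cdot\frac{\theta_0}{2\pi}=1.
\]

\begin{proposition}\label{weak}
The measures $\nu_n$ converge weakly to $\mu$.
\end{proposition}

\begin{proof}
Let $U_n=\frac1n\log|P_n|$. The leading coefficient of $P_n$ is $\pi i n^n/(2\,n!)$, so
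\[
U_n(z)=c_n+\int\log|z-t|\,d\nu_n(t),\qquad c_n\to1 .
\]
In particular $\nu_n=\frac1{2\pi}\Delta U_n$ as distributions. By Lemma~\ref{root}, all the $\nu_n$ are carried by one fixed disc. Minkowski's inequality then shows that the $U_n$ are bounded in $L^2$ on every disc.

By the Cauchy--Schwarz inequality, the integral of $|U_n-U|$ over the $\delta$-neighborhood of $K$ is at most a constant times the square root of the area of that neighborhood. This tends to $0$ with $\delta$, uniformly in $n$. Outside the neighborhood, $U_n\to U$ uniformly by Lemma~\ref{root}. Hence $U_n\to U$ locally in $L^1$, and
\[
\nu_n\longrightarrow\sigma:=\frac1{2\pi}\Delta U
\]
as distributions. Since the $\nu_n$ are probability measures on a fixed disc, so is $\sigma$, and the convergence is weak.

It remains to compute $\sigma$. It vanishes off $K$, where $U$ is harmonic. Suppose that near some point $U-\max(0,\Re s)$ is harmonic, where $s$ is a local conformal coordinate. Then, near that point, $\Delta U$ is the measure $|ds|$ on the curve $\Re s=0$. Indeed, the second derivative of $\max(0,t)$ is the unit mass at $t=0$, and $\int U\Delta\varphi\,dA$ is unchanged by a conformal change of variable. We apply this twice.

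Near an interior point of $I$,
\[
U=-\Re z+\max(0,\Re s),\qquad s=2z,
\]
so $\sigma=|dz|/\pi$ there. Near an interior point of either right-hand arc,
\[
U=\Re z+\max(0,\Re s),\qquad s=\log z+1-z,
\]
so $\sigma=|d\theta|/2\pi$ there. Since $U(-z)=U(z)$, we conclude that $\sigma=\mu$ away from the four points $\pm1$, $\pm i/e$. This already accounts for mass $1$, so $\sigma$ has no mass at these points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{attractor}]
Condition a) is in Lemma~\ref{root}. If $D$ is an open disc centered on $K$, then $\liminf\nu_n(D)\ge\mu(D)>0$, which gives b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{arcs}]
Let $V=\{z:\Re z>0,\ \alpha\le\arg\zeta\le\beta\}$, so that $\mu(V)=(\beta-\alpha)/2\pi$. At a point $z=iv$ with $0<|v|<1/e$ we have $|\arg\zeta|=\pi/2-|v|>\theta_0$. Hence $\partial V$ meets $K$ in only finitely many points. So $\mu(\partial V)=0$, and $\nu_n(V)\to\mu(V)$.
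\end{proof}

\begin{proof}[Proof of Theorem~\ref{segment}]
The interval $[a,b]$ of the $x$-axis is closed, so Proposition~\ref{weak} gives $\limsup\nu_n([a,b])\le b-a$.

For the reverse inequality we may shrink the interval slightly and assume that $|a|,|b|<\frac1{\pi e}$. Dividing Proposition~\ref{termwise}(b) by $2i^{n+1}$ gives, for $x\in[a,b]$,
\[
\left|\frac{\pi^{n+1}}{4\,n!}E_n(nx)-\sin\Big(\pi nx-\frac{\pi n}2\Big)\right|
\le\frac M2\big(e\max(\pi|x|,\rho)\big)^n .
\]
For large $n$ the right side is less than $1$ throughout $[a,b]$. The real polynomial $E_n(nx)$ then alternates in sign at the extrema of the sine, which are spaced $1/n$ apart. It therefore has at least $(b-a)n-2$ zeros in $[a,b]$.
\end{proof}

\end{document}
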